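\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof that a compact packing \\
with two sizes of discs is densest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kennedy proved that a compact packing has the greatest density among all
packings of the plane by discs of radii $1$ and $r=0.545151\cdots$.
His proof, like the later one of B\'edaride and Fernique, depends on a computer
search with interval arithmetic. We give a short proof that can be checked by
hand. It uses power cells and a rule for transferring area between
neighboring cells.
\end{abstract}

\section{Introduction}

How much of the plane can be covered by non-overlapping discs of radii $1$
and $r<1$, if the two sizes may be used in any proportion?

With one size of disc the answer is $\pi/\sqrt{12}$, a classical result of
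Thue and L.~Fejes T\'oth (see \cite{ft}). Blind \cite{bli} and
G.~Fejes T\'oth \cite{gft} showed that a second size gives no improvement when
$r\ge 0.743$. Better densities occur at the radii that admit a
{\it compact} packing, that is, one in which every hole is bounded by three
mutually tangent discs. There are nine such radii \cite{kena}, and for each of
them some compact packing is densest. Heppes \cite{hepa,hepb} proved this in
six cases and Kennedy \cite{ken} in a seventh. B\'edaride and Fernique
\cite{bf} then treated all nine together.

This paper is about Kennedy's case, and from now on $r=0.545151042\cdots$.
The exact value is defined by equation \eqref{rdef} below. The optimal packing
is recalled in appendix \ref{app_packing}. We call it {\it the compact
packing}, and we write $\delta=0.911627478\cdots$ for its density.
Both proofs of its optimality that we know of \cite{ken,bf} attach vertex
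and edge potentials to a triangulation and reduce the problem to an inequality
in the three side lengths of a triangle. The inequality is proved by
derivative estimates near the cases of equality, and by computer elsewhere. In
\cite{ken} the computer examines some 26 million boxes. The proof given here
involves no subdivision and no computer search. Apart from arithmetic, it needs
a few dozen values of elementary functions, for which a pocket calculator is
enough.

We work with the power cells of the discs, a classical tool for discs of
unequal size \cite{ft}. The area of a cell is bounded below by a sum over its
corners, in which each term is a function of a single angle. This function is
concave on one side of the angle formed by three tangent discs and convex on
the other, so a chord and a tangent line bound it. What is left is a count of
the corners of each type. The count is short because the relevant sums of
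angles are close to multiples of $20^\circ$.

Several of the ideas come from earlier work. Moving surplus area between cells
is the ``cell balancing'' of Heppes \cite{hepb}, from whom we also take the
words ``surplus'' and ``tight.'' The use of a linear penalty for the deviation
of an angle from its tight value, followed by a count of the types of angle
around a disc, is taken from Kennedy \cite{ken}. The cells of the compact
packing are a circumscribed heptagon and pentagon, and the regular
versions of these two polygons appear in Blind's bound \cite{bli}.
The new ingredients are the corner estimate \eqref{gap} and the transfer rule
\eqref{transfers}. None of the inequalities proved in these papers is used.

We treat only this one radius, and make no claim about the other eight.
Computer-assisted bounds for general $r$ may be found in \cite{fer}.

Section \ref{sec_cells} describes the method and states the theorem.
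The transfers are defined in section \ref{sec_transfers}, and the estimates for
a corner are proved in section \ref{sec_corners}. Sections \ref{sec_large} and
\ref{sec_small} carry out the count for large and for small discs.

\section{Balancing power cells}
\label{sec_cells}

Adding discs cannot lower the density, so we assume throughout that the
packing is {\it saturated}: there is no room for another small disc.

The {\it power} of a point $z$ with respect to the disc with center $o$ and
radius $\rho$ is $|z-o|^2-\rho^2$. The {\it cell} of a disc is the set of
points at which no other disc has smaller power. Since the discs do not
overlap, each cell contains its disc. By saturation, every point lies within
$\rho+r$ of the center of some disc, where $\rho\le1$ is the radius of that
disc. Hence
\begin{equation}
|z-o|^2-\rho^2\le 2r+r^2
\quad\mbox{for every disc and every $z$ in its cell.}
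\label{sat}
\end{equation}
In particular a cell lies within distance $1+r$ of the center of its disc.

We use the standard description of power cells and their dual \cite{aur}.
The cells are convex polygons that tile the plane side to side. The common
side of two cells lies on the line of equal power, which is perpendicular to
the segment joining the two centers. The centers of the discs whose cells meet
at a given vertex are the vertices of a convex polygon, and these polygons also
tile the plane. We cut any that are not triangles by diagonals. The result is a
triangulation in which the three cells belonging to any triangle have a point
in common. Two discs are {\it neighbors} if their centers are joined by an edge.
If the edge is an added diagonal, we regard their cells as sharing a side of
length zero. The {\it flanks} of an edge are the discs at the third vertices of
the two triangles that contain it.

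If a disc $D$ has radius $\rho$ and its cell has area $A$, we define its
{\it surplus} to be
\begin{equation}
S(D)=1000\,\bigl(A-\pi\rho^2/\delta\bigr).
\end{equation}
The factor $1000$ only makes the numbers easier to read. We must show that the
surplus is non-negative on average. To this end every small disc will pay each
of its large neighbors an amount $t_0$, $t_1$ or $t_2$, according as $0$, $1$
or $2$ flanks of the edge between them are small. Let $T(D)$ be the total that
$D$ receives, counted negatively if $D$ is small.

\begin{theorem}
There are constants $t_0,t_1,t_2$ such that every disc $D$ of a saturated
packing by discs of radii $1$ and $r$ satisfies
\begin{equation}
S(D)+T(D)\ge0 .
\label{main}
\end{equation}
Consequently no packing of the plane by discs of radii $1$ and $r$ has density
greater than $\delta$.
\end{theorem}

To deduce the second statement, sum \eqref{main} over the discs that meet a
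square of side $\ell$. Their cells have total area at most $\ell^2+O(\ell)$.
The payments cancel, except for $O(\ell)$ of them near the boundary. So the
discs have total area at most $\delta\ell^2+O(\ell)$.

The theorem of \cite{ken} also asserts that there is a localizing potential.
This is a function on Delaunay triangles which is at most the excess of the
triangle ($\delta$ times its area, minus the areas of its three disc sectors),
and whose sum is non-negative up to boundary terms. That assertion follows too:
by the bound just obtained, the excess itself is such a function.

The advantage of cells over triangles is that their sides have non-negative
length. This gives inequality \eqref{perim} below, which does the work of the
edge potentials that \cite{ken,bf} need for flat triangles.

\section{The transfers}
\label{sec_transfers}

An angle of the triangle formed by the centers of three mutually tangent discs
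is called {\it tight}. For three equal discs it is $60^\circ$. For one small
and two large discs, let $\alpha$ be the angle at the small disc and $\alpha'$
the angle at each large one. For one large and two small discs, let $\beta$ be
the angle at the large disc and $\beta'$ the angle at each small one. Thus
$\sin(\alpha/2)=1/(1+r)$ and $\sin(\beta/2)=r/(1+r)$. The radius $r$ is the
unique solution of
\begin{equation}
2\alpha-\beta=120^\circ .
\label{rdef}
\end{equation}
We can therefore write
\begin{equation}
\alpha=80^\circ+\eta,\quad \alpha'=50^\circ-\eta/2,\quad
\beta=40^\circ+2\eta,\quad \beta'=70^\circ-\eta ,
\label{eta}
\end{equation}
where $\eta=0.011511\cdots$. In all computations angles are converted to
radians, so that $20^\circ=0.349065\cdots$.

In the compact packing the ring around a small disc has radii $1,1,1,r,r$, and
the ring around a large disc has radii $r,1,1,r,r,1,1$. The two sizes are
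equally frequent and the density is $\delta$. So if $\tau$ is the surplus of a
small disc in this packing, that of a large disc is exactly $-\tau$. Appendix
\ref{app_packing} gives $\tau\approx63.139$. Each small disc pays $t_0+2t_1$ and
each large disc receives the same amount, so \eqref{main} forces
$t_0+2t_1=\tau$. We take
\begin{equation}
t_0=24,\qquad t_1=(\tau-24)/2,\qquad t_2=18.5 .
\label{transfers}
\end{equation}

\section{The corner estimates}
\label{sec_corners}

Fix a disc $D$ of radius $\rho$, and number its neighbors $1,\dots,n$ in cyclic
order. Let neighbor $j$ have radius $\rho_j$, and let $x_j\ge\rho+\rho_j$ be
the distance between its center and that of $D$. The corresponding side of the
cell lies on a line at distance
\begin{equation}
h_j=\frac{x_j^2+\rho^2-\rho_j^2}{2x_j}\ \ge\ \rho
\end{equation}
from the center of $D$. We call the pair of neighbors $j,j+1$ a {\it corner}.
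Let $\theta_j$ be the angle their centers subtend at the center of $D$, and let
$\phi_j$ be the tight angle for the same three radii. Then $0<\theta_j<\pi$ and
$\sum\theta_j=2\pi$.

Side $j$ has length
\[
L_j=\frac{h_{j+1}-h_j\cos\theta_j}{\sin\theta_j}
   +\frac{h_{j-1}-h_j\cos\theta_{j-1}}{\sin\theta_{j-1}}\ \ge\ 0 ,
\]
so the area of the cell satisfies
\begin{equation}
A=\frac12\sum_j h_jL_j\ \ge\ \frac{\rho}{2}\sum_j L_j
 =\rho^2\sum_j\frac{h_j+h_{j+1}}{2\rho}\,\tan\frac{\theta_j}{2}.
\label{perim}
\end{equation}
We now study one corner, say the first, and write $\theta,\phi$ for
$\theta_1,\phi_1$.

\medskip\noindent{\bf A narrow corner pushes its sides outward.}
We claim that
\begin{equation}
\frac{h_1+h_2}{2\rho}\ \ge\ 1+\frac34(\cos\theta-\cos\phi).
\label{gap}
\end{equation}
The two neighbors do not overlap, so
\[
\cos\theta\le C(x_1,x_2):=\frac{x_1^2+x_2^2-(\rho_1+\rho_2)^2}{2x_1x_2}.
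\]
Regard $C$, $h_1$ and $h_2$ as functions on the quadrant $x_1\ge\rho+\rho_1$,
$x_2\ge\rho+\rho_2$, and put $M=x_1^2-\rho^2+\rho_1^2>0$. Then
$dh_1/dx_1=M/(2x_1^2)$. Using $x_2\ge\rho+\rho_2$ in the numerator, we get
\[
\frac{\partial C}{\partial x_1}
=\frac{x_1^2-x_2^2+(\rho_1+\rho_2)^2}{2x_1^2x_2}
\le\frac1{x_2}\left(1+\frac{2\rho_2(\rho_1-\rho)}{M}\right)\frac{dh_1}{dx_1}
\le\frac{2}{3\rho}\,\frac{dh_1}{dx_1}.
\]
The last step uses only $r\ge1/2$. If $\rho_1\le\rho$, the bracket is at most
$1$ and $x_2\ge3\rho/2$. Otherwise $\rho=r$ and $\rho_1=1$. Then $M\ge2(1+r)$,
the bracket is at most $2/(1+r)\le4/3$, and $x_2\ge2\rho$.

The same argument applies to $x_2$. Hence $C-2(h_1+h_2)/(3\rho)$ is largest at
the vertex of the quadrant, where it equals $\cos\phi-4/3$. This proves
\eqref{gap}.

\medskip\noindent{\bf A corner cannot be very narrow.}
Take any triangle of the triangulation and a point $z$ common to its three
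cells. Let $o$ be one of its vertices and $\rho'$ the radius of the disc there.
The point $z$ lies on two lines which are perpendicular to the two edges at
$o$ and cross the rays along those edges at distance at least $\rho'$ from $o$.
So by \eqref{sat} the angle between $z-o$ and either edge is at most
\[
\arccos\frac{\rho'}{|z-o|}\le\arctan\frac{\sqrt{2r+r^2}}{r}<65.2^\circ .
\]
The largest angle of the triangle thus lies between $60^\circ$ and
$130.4^\circ$, and its sine exceeds $0.76$. All three vertices are within $1+r$
of $z$, so the edges are shorter than $3.1$. For our corner the law of sines now
gives $\sin\theta>0.245\,(\rho_1+\rho_2)$. It follows that
\begin{equation}
\theta\ge\theta_{\min}:=15^\circ,\ 22^\circ,\ 29^\circ
\quad\mbox{when}\quad \rho_1+\rho_2=2r,\ 1+r,\ 2,
\label{thetamin}
\end{equation}
respectively.

\medskip\noindent{\bf Linear bounds.}
Write $y_+=\max(y,0)$, and associate with the corner the function
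\begin{equation}
s(\theta)=1000\,\rho^2\left[\Bigl(1+\frac34(\cos\theta-\cos\phi)_+\Bigr)
\tan\frac\theta2-\frac{\theta}{2\delta}\right].
\label{sdef}
\end{equation}
By \eqref{perim}, \eqref{gap}, $h_j\ge\rho$ and $\sum\theta_j=2\pi$, we have
\begin{equation}
S(D)\ge\sum_j s_j(\theta_j),
\label{sum}
\end{equation}
where $s_j$ is the function for corner $j$.

The function $s$ is clearly convex on $[\phi,\pi)$. On $[0,\phi]$ it is
concave. Indeed, the first term in the square bracket is then
$\frac34\sin\theta+\frac14(1-3\cos\phi)\tan(\theta/2)$. Since $\phi$ is acute,
the second derivative of this term is
\[
\frac{\sin\theta}{4}\left(-3+\frac{1-3\cos\phi}{(1+\cos\theta)^2}\right)\le0 .
\]
Put $e=s(\phi)$. Using the tangent line to the right of $\phi$ and the chord to
the left, we obtain
\begin{equation}
s(\theta)-e\ \ge\
\begin{cases}
m_+(\theta-\phi), & \phi\le\theta<\pi,\\
m_-(\phi-\theta), & \theta_{\min}\le\theta\le\phi,
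\end{cases}
\label{linear}
\end{equation}
with the positive constants $m_\pm$ of table \ref{tab}. In particular
$s(\theta)\ge e$ for every corner.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|rrrr}
type & $\rho$ & $\rho_1,\rho_2$ & $\phi$ & $e$ & $s(\theta_{\min})$
 & $m_+$ & $m_-$\\ \hline
$111$     & $1$ & $1,1$ & $60^\circ$ & $2.9942$   & $53.67$ & $118.1$ & $93.6$\\
$\alpha'$ & $1$ & $1,r$ & $\alpha'$  & $-12.6645$ & $24.60$ & $58.6$  & $77.1$\\
$\beta$   & $1$ & $r,r$ & $\beta$    & $-18.4693$ & $9.28$  & $22.6$  & $60.4$\\
\hline
$rrr$     & $r$ & $r,r$ & $60^\circ$ & $0.8898$   & $10.12$ & $35.1$  & $11.7$\\
$\beta'$  & $r$ & $1,r$ & $\beta'$   & $8.2904$   & $20.07$ & $56.6$  & $14.2$\\
$\alpha$  & $r$ & $1,1$ & $\alpha$   & $22.8342$  & $35.42$ & $92.6$  & $13.9$
\end{tabular}
\caption{The six types of corner. The values of $s$ are correct to within one
unit in the last place, and the slopes are rounded down. See appendix
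\ref{app_formulae}.}
\label{tab}
\end{table}

One case will need a steeper bound, for the types $\alpha'$ and $\beta$. For
these types $s(\phi-6\eta)$ is approximately $0.074$ and $-8.439$, respectively,
and $s(0)=0$. So $s$ exceeds $e+10$ at both points, and concavity gives
\begin{equation}
s(\theta)-e\ \ge\ 10\,\min\left(1,\frac{(\phi-\theta)_+}{6\eta}\right)
\qquad\mbox{for types $\alpha'$ and $\beta$.}
\label{steep}
\end{equation}

\medskip\noindent{\bf Summing over the corners.}
Define
\[
B=T(D)+\sum_j e_j,\qquad G=\sum_j\bigl(s_j(\theta_j)-e_j\bigr),\qquad
W=\sum_j\phi_j-2\pi .
\]
By \eqref{sum}, the theorem will follow if we show that $B+G\ge0$. The numbers
$B$ and $W$ depend only on $\rho$ and the cyclic sequence $\rho_1,\dots,\rho_n$.
Since $W=\sum(\phi_j-\theta_j)$, \eqref{linear} implies
\begin{equation}
G\ge(\min m_-)\,W\ \mbox{ if } W\ge0,\qquad
G\ge(\min m_+)\,|W|\ \mbox{ if } W\le0,
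\label{gain}
\end{equation}
where the minima are over the types of corner that occur at $D$.

In the compact packing $h_j=\rho$ and $\theta_j=\phi_j$, so \eqref{sum} is an
equality. This gives the exact relations
\begin{equation}
2e_{111}+4e_{\alpha'}+e_\beta=-\tau,\qquad
e_{rrr}+2e_{\beta'}+2e_\alpha=\tau .
\label{exact}
\end{equation}

\section{Proof that the transfers work for a large disc}
\label{sec_large}

Let $D$ be large, with $a$ corners of type $111$, $2b$ of type $\alpha'$ and $c$
of type $\beta$. Put $N=3a+5b+2c$. By \eqref{eta},
\begin{equation}
W=(N-18)\,20^\circ+(2c-b)\,\eta .
\label{wlarge}
\end{equation}

If $b=0$, the neighbors all have the same size. Then $B=ne_{111}$ or
$B=n(e_\beta+t_2)$, and both are positive. So assume $b\ge1$. The small
neighbors form $b$ maximal runs in the cyclic order. Suppose $p$ of these have
length one and $q$ are longer. Then $c\ge q$, so $N\ge5p+7q$.

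We assign to each run the corners that involve it and the payments it makes.
A run of length one contributes $2e_{\alpha'}+t_0>-1.33$ to $B$. A run of
length $k\ge2$ contributes
\[
(2e_{\alpha'}+e_\beta+2t_1)+(k-2)(e_\beta+t_2)>-4.66 .
\]
Therefore
\begin{equation}
B\ge2.99\,a-1.33\,p-4.66\,q .
\label{blarge}
\end{equation}

Suppose $N\ge19$. Then $N-18\ge N/19$ and $b\le N/5$, so \eqref{wlarge} gives
$W\ge0.016N$. By \eqref{gain}, $G\ge0.96N$. This is enough, since \eqref{blarge}
gives $B\ge-0.67N$.

Suppose $N\le17$. Since $2c-b\le N-6b$, we have
\begin{align*}
-W&\ge(20^\circ-17\eta)+(17-N)(20^\circ+\eta)+6b\eta\\
  &\ge0.153+0.36\,(17-N)+0.069\,b .
\end{align*}
By \eqref{gain}, $G\ge22.6\,|W|$. Adding \eqref{blarge} and using $b=p+q$, we
find
\[
B+G\ge3.45+8\,(17-N)+2.99\,a-3.11\,q .
\]
This is positive if $q\le1$. Otherwise $5p+7q\le17$ forces $q=b=2$. Then either
$a\ge1$, or $N=10+2c$ is even and so at most $16$. In both cases the right side
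is again positive.

Finally, $N=18$ has five solutions $(a,b,c)$ with $b\ge1$.
\begin{itemize}
\item $(3,1,2)$. Here $B>0$ by \eqref{blarge}.
\item $(1,1,5)$. Here $B\ge-1.67$ and $W=9\eta$, so $G\ge60.4\cdot9\eta>6$.
\item $(2,2,1)$. The runs have lengths one and two, so $T(D)=t_0+2t_1=\tau$.
Thus $B=0$ by \eqref{exact}.
\item $(0,2,4)$. Here $B\ge-9.32$. All the corners have type $\alpha'$ or
$\beta$, and $\sum(\phi_j-\theta_j)_+\ge W=6\eta$. So $G\ge10$ by \eqref{steep}.
\item $(1,3,0)$. Here $q=0$, so $B\ge-1$. There is no corner of type $\beta$ and
$W=-3\eta$, so $G\ge58.6\cdot3\eta>2$.
\end{itemize}
Thus \eqref{main} holds for every large disc.

\section{Proof that the transfers work for a small disc}
\label{sec_small}

Now let $D$ be small, with $a$ corners of type $rrr$, $2b$ of type $\beta'$ and
$c$ of type $\alpha$. This time put $N=3a+7b+4c$, so that
\begin{equation}
W=(N-18)\,20^\circ+(c-2b)\,\eta,\qquad
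|c-2b|\,\eta\le\tfrac27N\eta\le0.0033N .
\label{wsmall}
\end{equation}

If $b\ge1$, the large neighbors form $b$ maximal runs, say $p$ of length one and
$q$ longer. A run of length one contributes $2e_{\beta'}-t_2>-1.92$ to $B$.
A run of length $k\ge2$ contributes
\[
(2e_{\beta'}+e_\alpha-2t_1)+(k-2)(e_\alpha-t_0)>0.27-1.17\,(k-2).
\]
The numbers $k-2$ add up to $c-q$, and $e_{rrr}>0$. Therefore
\begin{equation}
B\ge-1.92\,p+0.27\,q-1.17\,(c-q)\ge-0.3N .
\label{bsmall}
\end{equation}
If $b=0$, then $B=ae_{rrr}$ or $B=c(e_\alpha-t_0)$, and \eqref{bsmall} still
holds with $p=q=0$.

If $N\ge20$, then \eqref{wsmall} gives $W\ge0.031N$, so
$G\ge11.7\,W>0.3N$. If $N\le17$, it gives $W\le-0.29$, so
$G\ge35.1\cdot0.29>0.3N$. In both cases $B+G>0$.

It remains to consider $N=18$ and $N=19$. If $b=0$, then $N=3a$ or $N=4c$, so
$(a,b,c)=(6,0,0)$ and $B>0$. There are four solutions with $b\ge1$.
\begin{itemize}
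\item $(1,1,2)$. There is one run, of length three, so
$T(D)=-t_0-2t_1=-\tau$. Thus $B=0$ by \eqref{exact}.
\item $(0,2,1)$. Here $p=q=1$, so $B\ge-1.65$. There is no corner of type $rrr$
and $W=-3\eta$, so $G\ge56.6\cdot3\eta>1.95$.
\item $(4,1,0)$ and $(0,1,3)$. In both cases $B\ge-2.07$ and
$W\ge20^\circ-2\eta>0.32$, so $G>3.7$.
\end{itemize}
Thus \eqref{main} holds for every small disc, and the theorem is proved.
\hfill$\square$

\appendix

\section{Formulae}
\label{app_formulae}

The values of $s$ in section \ref{sec_corners} are obtained by substitution in
\eqref{sdef}. One needs $r^2\approx0.2971897$, $1/(2\delta)\approx0.5484696$ and
the following.
\[
\begin{array}{c|c|l|l}
 & \phi & \cos\phi & \tan(\phi/2)\\ \hline
\alpha' & 0.8669091 & \frac1{1+r}\approx0.6471859
        & \sqrt{\frac r{2+r}}\approx0.4628088\\[4pt]
\beta   & 0.7211538 & 1-\frac{2r^2}{(1+r)^2}\approx0.7510445
        & \frac r{\sqrt{1+2r}}\approx0.3770616\\[4pt]
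\beta'  & 1.2102194 & \frac r{1+r}\approx0.3528141
        & \frac1{\sqrt{1+2r}}\approx0.6916645\\[4pt]
\alpha  & 1.4077744 & 1-\frac2{(1+r)^2}\approx0.1623008
        & \frac1{\sqrt{2r+r^2}}\approx0.8489552
\end{array}
\]
Before rounding down, the slopes in table \ref{tab} are
\[
m_+=500\,\rho^2\left(1+\tan^2\frac\phi2-\frac1\delta\right),\qquad
m_-=\frac{s(\theta_{\min})-e}{\phi-\theta_{\min}} .
\]

\section{The compact packing}
\label{app_packing}

The packing is pictured in figure 1 of \cite{ken}. To construct it, take a
triangular lattice with spacing $1+r+\sqrt3\,r+\sqrt{1+2r}$, and choose three
nearest-neighbor directions at $120^\circ$ to one another. Around each lattice
point place three mutually tangent small discs, with centers in these three
directions. Beyond each small disc, in the same direction, place a large disc
tangent to it. The spacing makes this large disc tangent to two small discs of
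the next triple. Equation \eqref{rdef} is equivalent to
$60^\circ+2\beta'+2\alpha=360^\circ$, which says that the ring around each small
disc closes up.

The cell of a large disc is a circumscribed heptagon, and that of a small disc
is a circumscribed pentagon. Their areas are
\begin{align*}
A_1&=2\tan30^\circ+4\tan(\alpha'/2)+\tan(\beta/2)\approx3.3829975,\\
A_r&=r^2\bigl(\tan30^\circ+2\tan(\beta'/2)+2\tan(\alpha/2)\bigr)
     \approx1.0872950 .
\end{align*}
Hence
\[
\delta=\frac{\pi(1+r^2)}{A_1+A_r}\approx0.9116275,\qquad
\tau=1000\left(A_r-\frac{\pi r^2}{\delta}\right)\approx63.1389 .
\]

\end{document}
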